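\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Andre}{\mathfrak{D}}
\newcommand{\pq}[2]{\binom{#1}{#2}_{p,q}}
\newcommand{\res}{(2\text{-}13)}
\newcommand{\les}{(31\text{-}2)}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cro}{cr}

\title[$(p,q)$-Eulerian polynomials and Andr\'e permutations]
{$(p,q)$-Eulerian polynomials, generalized Andr\'e permutations and multisets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
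Br\"and\'en conjectured, and Shin and Zeng proved, that $(p+q)^k$ divides the
$k$th $\gamma$-coefficient of the $(p,q)$-Eulerian polynomial. Pan and Zeng
identified the quotient as an enumerator of Andr\'e permutations of the second
kind. Every rule selecting a letter from each finite set defines a family of
Andr\'e permutations. We show that the Pan--Zeng theorem holds for such a family
if and only if the selected letter is always a minimum or a maximum, and that it
then holds for prescribed sets of peaks and valleys. We extend the expansion to
the Stirling permutations of any multiset, where $(p+q)^k$ becomes a product of
$(p,q)$-factorials. For the Smirnov words of any multiset we prove a form of
Br\"and\'en's divisibility with the exact exponent, and a product formula for the
words with a given barcode.
\end{abstract}
\maketitle

\section{Introduction}

The Euler numbers $E_n$, whose exponential generating function is
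$\sec x+\tan x$, count the orbits of the Foata--Strehl action on the permutations
of $n$ letters. The Andr\'e permutations of the first and of the second kind are
two classical systems of representatives of these orbits \cite{FS73,FS74}. Write
\[
[n]=[n]_{p,q}=\sum_{i+j=n-1}p^iq^j,\qquad [n]!=[1][2]\cdots[n],\qquad
\pq nk=\frac{[n]!}{[k]!\,[n-k]!}.
\]
Pan and Zeng \cite{PZ} studied the refinement
$D_n(p,q,t)=\sum_kd_{n,k}(p,q)t^k$ of $E_n$ given by
\begin{equation}\label{eq:cf}
\sum_{n\ge0}D_{n+1}(p,q,t)x^n=
\cfrac{1}{1-[1]x-\cfrac{\pq22tx^2}{1-[2]x-\cfrac{\pq32tx^2}{1-[3]x-\cdots}}}.
\end{equation}
Its specialization $E_n(q)=D_n(1,q,1)$ is Han's $q$-Euler number \cite{Han}.

Our letters are integers, $\Sym_E$ is the set of permutations of a finite
nonempty set $E$ of letters, and $\Sym_n=\Sym_{\{1,\dots,n\}}$. The
\emph{$x$-factorization} of $\sigma\in\Sym_E$ is $\sigma=w_1w_2xw_4w_5$, where
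$w_2$ and $w_4$ are the longest factors adjacent to $x$ whose letters all exceed
$x$. The letter $x$ is a \emph{peak} if $w_2$ and $w_4$ are both empty, a
\emph{valley} if neither is, a \emph{double ascent} if only $w_2$ is empty, and a
\emph{double descent} if only $w_4$ is. We write $\des\sigma$ for the number of
descents.

Let $\ell_x$ be the number of factors $ba$ with $b>x>a$ to the left of $x$, and
$r_x$ the number of factors $ab$ with $a<x<b$ to the right of $x$. Then
$\les\sigma=\sum_x\ell_x$ and $\res\sigma=\sum_xr_x$ are the usual vincular
pattern counts. Put
\begin{equation}\label{eq:wt}
\wt(\sigma)=\prod_xp^{r_x}q^{\ell_x},\qquad
A_n(p,q,t)=\sum_{\sigma\in\Sym_n}\wt(\sigma)t^{\des\sigma}.
\end{equation}
Let $\mathcal G_{E,k}$ be the set of $\sigma\in\Sym_E$ with $k$ valleys and no
double descent. Such a $\sigma$ is an Andr\'e permutation of the \emph{first kind}
if $\max w_2<\max w_4$ at each valley, and of the \emph{second kind} if
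$\min w_2>\min w_4$ at each valley.

\begin{thm}[Br\"and\'en \cite{Bra}, Shin--Zeng \cite{SZ}, Pan--Zeng \cite{PZ}]
\label{thm:known}
If $|E|=n$, then
\begin{gather}
A_n(p,q,t)=\sum_k\gamma_{n,k}(p,q)t^k(1+t)^{n-1-2k},\qquad
\gamma_{n,k}(p,q)=\sum_{\sigma\in\mathcal G_{E,k}}\wt(\sigma),\label{eq:Bra}\\
\gamma_{n,k}(p,q)=(p+q)^kd_{n,k}(p,q),\label{eq:SZ}\\
d_{n,k}(p,q)=\sum_\sigma p^{\res\sigma}q^{\les\sigma-k},\label{eq:PZ}
\end{gather}
the last sum being over the Andr\'e permutations of the second kind in
$\mathcal G_{E,k}$.
\end{thm}

The three lines come from the three papers, in this order. Pan and Zeng prove
\eqref{eq:PZ} by moving the least letter of $w_2w_4$ across the valley. Recently
Xu and Zeng \cite{XZ} refined \eqref{eq:Bra} by record statistics and by the
difference between the sum of the peaks and the sum of the valleys. They also gave
two factorizations of refined $\gamma$-coefficients, with interpretations by
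Andr\'e permutations of the two classical kinds, using the transformation of
\cite{PZ} and an action of Dong, Lin and Pan. Here we ask which systems of
representatives satisfy \eqref{eq:PZ}, and what becomes of
Theorem~\ref{thm:known} when letters are repeated.

\begin{defn}\label{def:rule}
A \emph{rule} $\rho$ selects a letter $\rho(S)$ from each finite nonempty set $S$.
It is \emph{extremal} if $\rho(S)\in\{\min S,\max S\}$ for all $S$; the choice may
vary arbitrarily with $S$. For a letter $x$ of $\sigma\in\Sym_E$, let $S_x$ be the
set of letters of $w_2w_4$. We call $\sigma$ a \emph{$\rho$-Andr\'e permutation}
if $\rho(S_x)$ lies in $w_4$ whenever $S_x\ne\emptyset$. These permutations form
the set $\Andre_E^\rho$. Given a Laurent monomial $\nu(S)$ in $p,q$ for each $S$
with $|S|\ge2$, put
\[
\wt_\rho(\sigma)=\wt(\sigma)\prod_{x\text{ valley of }\sigma}\nu(S_x)^{-1}.
\]
For an extremal rule the \emph{standard} monomials are $\nu(S)=q$ if
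$\rho(S)=\min S$ and $\nu(S)=p$ if $\rho(S)=\max S$.
\end{defn}

The Foata--Strehl action exchanges $w_2$ and $w_4$ and preserves all the sets
$S_x$. Hence, for every rule, $\Andre_E^\rho$ meets each orbit exactly once. The
rules $\max$ and $\min$ give the first and the second kind. Let $\Sym_E(V,P)$ be
the set of permutations of $E$ with valley set $V$ and peak set $P$. Here is the
first of our three main results.

\begin{thm}\label{thm:rules}
\textup{(i)} Let $\rho$ be an extremal rule with its standard monomials. If
$|E|=n$ and $|V|=k$, then
\begin{gather}
\sum_{\sigma\in\Sym_E(V,P)}\wt(\sigma)t^{\des\sigma}
=(p+q)^kt^k(1+t)^{n-1-2k}
\sum_{\sigma\in\Andre_E^\rho\cap\Sym_E(V,P)}\wt_\rho(\sigma),\label{eq:VP}\\
D_n(p,q,t)=\sum_{\sigma\in\Andre_E^\rho}\wt_\rho(\sigma)t^{\des\sigma}.
\label{eq:Drho}
\end{gather}
\textup{(ii)} Conversely, if a rule $\rho$ and Laurent monomials $\nu(S)$ satisfy
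\eqref{eq:Drho} for every $E$, then $\rho$ is extremal and the monomials are
standard.
\end{thm}

We turn to multisets. Fix positive integers $\mathbf m=(m_1,\dots,m_n)$ with sum
$N$, and consider words with $m_x$ copies of each $x\in\{1,\dots,n\}$.

\begin{defn}\label{def:stirling}
Such a word $\sigma$ is a \emph{Stirling permutation} if, for each $x$, no letter
smaller than $x$ lies between two copies of $x$. The copies of $x$ then lie in a
single maximal factor with letters $\ge x$, say $u_0\,x\,u_1\,x\cdots x\,u_{m_x}$.
Put
\[
J_x=\{j:u_j\text{ is nonempty}\},\qquad \delta_x=|J_x|,\qquad
\mathbf z^\sigma=\prod_x\prod_{j\in J_x}z_{x,j}.
\]
The nonempty $u_j$, from left to right, are the \emph{branches}
$v_1,\dots,v_{\delta_x}$ of $x$. Let $S_{x,i}$ be the set of letters of
$v_1\cdots v_i$. We call $\sigma$ \emph{$\rho$-Andr\'e} if, for each $x$, the
empty $u_j$ precede the branches and $\rho(S_{x,i})$ lies in $v_i$ for all $i$.
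The numbers $\ell_x,r_x$ are the same for all copies of $x$. We define
$\wt(\sigma)$ by \eqref{eq:wt}, with one factor for each value $x$, and put
\[
\wt_\rho(\sigma)=\wt(\sigma)\prod_x\prod_{i=2}^{\delta_x}\nu(S_{x,i})^{1-i}.
\]
\end{defn}

For $\mathbf m=(1,\dots,1)$ this agrees with Definition~\ref{def:rule}. Let
$\mathcal Q_{\mathbf m}(\delta)$ be the set of Stirling permutations with a given
sequence $\delta=(\delta_1,\dots,\delta_n)$, and $\Andre^\rho_{\mathbf m}(\delta)$
the set of its $\rho$-Andr\'e elements. We write $e_j$ for the elementary
symmetric polynomials.

\begin{thm}\label{thm:stirling}
Let $\rho$ be an extremal rule with its standard monomials. Suppose that
$\mathcal Q_{\mathbf m}(\delta)\neq\emptyset$, and put
$h_x=\sum_{y=x}^n(1-\delta_y)$. Then
\begin{gather}
\sum_{\sigma\in\mathcal Q_{\mathbf m}(\delta)}\wt(\sigma)\mathbf z^\sigma
=\Bigl(\prod_{x=1}^n[\delta_x]!\;e_{\delta_x}(z_{x,0},\dots,z_{x,m_x})\Bigr)
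\sum_{\sigma\in\Andre^\rho_{\mathbf m}(\delta)}\wt_\rho(\sigma),
\label{eq:stirling}\\
\sum_{\sigma\in\Andre^\rho_{\mathbf m}(\delta)}\wt_\rho(\sigma)
=\prod_{x=1}^n\pq{h_{x+1}}{\delta_x}.\label{eq:binomials}
\end{gather}
\end{thm}

\begin{defn}
Let $\mathcal W_{\mathbf m}$ be the set of \emph{Smirnov words} of content
$\mathbf m$, that is, words in which adjacent letters differ. Suppose that the
$i$th letter of $w\in\mathcal W_{\mathbf m}$ is $y$. Let $\ell(i)$ count the
factors $ba$ and $bya$ lying to the left of position $i$, and $r(i)$ the factors
$ab$ and $ayb$ lying to its right, where $a<y<b$. Put
\[
\wt^*(w)=\prod_{i=1}^Np^{r(i)}q^{\ell(i)},\qquad
A_{\mathbf m}(p,q,t)=\sum_{w\in\mathcal W_{\mathbf m}}\wt^*(w)t^{\des w}.
\]
\end{defn}

Thus $\ell(i)$ counts the earlier downcrossings of the level $y$, and $r(i)$ the
later upcrossings. On permutations $\wt^*=\wt$, so $A_{(1,\dots,1)}=A_n$.

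\begin{thm}\label{thm:smirnov}
There are polynomials $\gamma_{\mathbf m,k}\in\N[p,q]$ such that
\[
A_{\mathbf m}(p,q,t)=\sum_{k=0}^{\lfloor(N-1)/2\rfloor}
\gamma_{\mathbf m,k}(p,q)\,t^k(1+t)^{N-1-2k}.
\]
Suppose that $\kappa:=k-\sum_x\lfloor m_x/2\rfloor\ge0$. Then
$\gamma_{\mathbf m,k}/(p+q)^\kappa\in\N[p,q]$. This quotient is zero if
$k<\max_xm_x-1$, and otherwise it is not divisible by $p+q$.
\end{thm}

\begin{rem}
Theorem~\ref{thm:rules} with $\rho=\min$, summed over $V$ and $P$, gives the two
main theorems of \cite{PZ}. Since \eqref{eq:VP} fixes $V$ and $P$, it also carries
the peak--valley statistic of \cite{XZ}. We do not treat record statistics. For
$p=q=1$, expansions of the type \eqref{eq:stirling} are known from
\cite{LMZ,CF,MMYY}, and so is the $\gamma$-positivity for Smirnov words; see
\cite{LSW}.
\end{rem}

\begin{ex}
For $\rho=\max$, $n=5$ and $k=2$ we have the following table.
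\[
\begin{array}{|c|c|c|c|c|}\hline
\sigma&21435&31425&32415&41325\\\hline
\wt(\sigma)&p^2&p^3q&p^4&p^2q^2\\\hline
\end{array}
\]
Dividing the sum by $p^2$ gives $d_{5,2}=1+pq+p^2+q^2$. For
$\mathbf m=(1,3,1)$ the Smirnov words are $21232$ and $23212$, with weights $p$
and $q$. Thus $\gamma_{\mathbf m,2}=p+q$, and here $\kappa=1$.
\end{ex}

The rule $\max$ in \eqref{eq:Drho} gives the following.

\begin{cor}
With sums over the Andr\'e permutations of the first kind in $\Sym_n$,
\[
D_n(p,q,t)=\sum_\sigma p^{\res\sigma-\des\sigma}q^{\les\sigma}t^{\des\sigma},
\qquad E_n(q)=\sum_\sigma q^{\les\sigma}.
\]
\end{cor}

The factorials in Theorem~\ref{thm:stirling} are optimal in the following sense.

\begin{cor}\label{cor:e}
Let $m_x=m$ and $z_{x,j}=z_j$ for all $x$. Summing over all Stirling permutations
of content $\mathbf m$, we have
\[
\sum_\sigma\wt(\sigma)\mathbf z^\sigma
=\sum_\lambda d_\lambda(p,q)\prod_i[\lambda_i]!\;e_{\lambda_i}(z_0,\dots,z_m),
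\]
where $\lambda$ runs over the partitions of $n-1$ with parts at most $m+1$. Each
$d_\lambda$ lies in $\N[p,q]$ and has no nonconstant homogeneous factor.
\end{cor}

In Section~3 we split $A_{\mathbf m}(p,q,t)$ into explicit products indexed by
barcodes (Theorem~\ref{thm:barcode}). For permutations this yields a group action
that produces both factors $(p+q)^k$ and $(1+t)^{n-1-2k}$
(Theorem~\ref{thm:action}).

\section{Proof of the main theorems}

\subsection{Increasing forests}
A \emph{forest} on a finite set $S$ of letters is a sequence of plane rooted trees
whose vertex sets partition $S$, each child being larger than its parent.
Deleting a root replaces its tree by the sequence of its subtrees. For an integer
$y$, let $F_{\ge y}$ be obtained from the forest $F$ by deleting the vertices
smaller than $y$, in increasing order. For $y\in S$, let $\ell_y$ and $r_y$ be the
numbers of trees of $F_{\ge y}$ to the left and to the right of the tree with root
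$y$. Put $\wt(F)=\prod_{y\in S}p^{r_y}q^{\ell_y}$.

Fix an integer $\delta_x\ge0$ for each letter $x$. Let $\mathcal F(S)$ be the set
of forests on $S$ in which each $x$ has $\delta_x$ children, and let $Z(S)$ be its
total weight, with $Z(\emptyset)=1$. Counting vertices and edges shows that, for
$F\in\mathcal F(S)$, the numbers of trees of $F$ and of $F_{\ge y}$ are
\[
c(S)=\sum_{x\in S}(1-\delta_x)\qquad\text{and}\qquad
h_S(y)=\sum_{x\in S,\ x\ge y}(1-\delta_x).
\]
They do not depend on $F$. Hence the concatenation of $F_1\in\mathcal F(A)$ and
$F_2\in\mathcal F(B)$, with $A$ and $B$ disjoint, has weight
\begin{equation}\label{eq:concat}
\wt(F_1F_2)=\chi(A,B)\wt(F_1)\wt(F_2),\qquad
\chi(A,B)=\prod_{y\in A}p^{h_B(y)}\prod_{y\in B}q^{h_A(y)}.
\end{equation}
We number the trees of a forest $0,1,2,\dots$ from the left. The first lemma is
the encoding of Fran\c con and Viennot \cite{FV}, stated for forests.

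\begin{lem}\label{lem:FV}
Let $x=\min S$ and $S'=S\setminus\{x\}$, and suppose that $c=c(S)\ge1$. Deleting
$x$ defines a bijection $F\mapsto(\ell_x,F')$ from $\mathcal F(S)$ to
$\{0,\dots,c-1\}\times\mathcal F(S')$, and
$\wt(F)=p^{c-1-\ell_x}q^{\ell_x}\wt(F')$. Consequently $\mathcal F(S)$ is nonempty
if and only if $h_S(y)\ge1$ for all $y\in S$, and then
$Z(S)=\prod_{y\in S}[h_S(y)]$.
\end{lem}

\begin{proof}
The vertex $x$ is the root of tree number $\ell_x$. Given $(\ell,F')$, we recover
$F$ by inserting a root $x$ after the first $\ell$ trees of $F'$ and attaching the
next $\delta_x$ trees to it. This is possible because $F'$ has $c+\delta_x-1$
trees. As $F_{\ge y}=F'_{\ge y}$ for $y>x$, the weights are as stated. The last
assertion follows by induction.
\end{proof}

\subsection{The position of the largest letter}
The key fact is that the distribution of the tree containing the largest letter is
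the mirror image of that for the smallest letter, whatever the numbers $\delta_x$
are.

\begin{lem}\label{lem:max}
Let $S$ and $\mathcal F(S)$ be nonempty, let $c=c(S)$ and $0\le s<c$. The forests
in $\mathcal F(S)$ whose tree number $s$ contains $\min S$, respectively $\max S$,
have total weight
\[
\frac{p^{c-1-s}q^s}{[c]}Z(S),\qquad\text{respectively}\qquad
\frac{p^sq^{c-1-s}}{[c]}Z(S).
\]
\end{lem}

\begin{proof}
The first formula follows from Lemma~\ref{lem:FV}. We prove the second by
induction on $|S|$, the case $|S|=1$ being clear. Let $|S|\ge2$, use the notation
of Lemma~\ref{lem:FV}, and put $d=\delta_x$ and $c'=c+d-1\ge1$.

Suppose that $F$ corresponds to $(\ell,F')$ and that $\max S$ lies in tree number
$s'$ of $F'$. Then $\max S$ lies in tree number $s$ of $F$ in exactly the following
cases. In each case we record the range of $i:=\ell-s'+s+d-1$.
\begin{itemize}
\item $0\le\ell<s$ and $s'=s+d-1$. Here $i$ runs over $0,\dots,s-1$.
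\item $\ell=s$ and $s\le s'\le s+d-1$. Here $i$ runs over $s,\dots,s+d-1$.
\item $s<\ell<c$ and $s'=s$. Here $i$ runs over $s+d,\dots,c'-1$.
\end{itemize}
The second case is empty when $d=0$. Altogether each $i\in\{0,\dots,c'-1\}$ occurs
once. By induction the pair $(\ell,s')$ contributes
\[
p^{c-1-\ell}q^\ell\cdot\frac{p^{s'}q^{c'-1-s'}}{[c']}Z(S')
=p^sq^{c-1-s}\cdot\frac{p^{c'-1-i}q^i}{[c']}Z(S').
\]
The sum over $i$ is $p^sq^{c-1-s}Z(S')$, and $Z(S')=Z(S)/[c]$.
\end{proof}

\begin{rem}
Up to conventions, the substitution $(\ell,s')\mapsto(i,s)$ is the local rule of
the box-ball system with a carrier \cite{TM}.
\end{rem}

Fix an extremal rule $\rho$ with its standard monomials. We define
\emph{$\rho$-forests} $F$, and monomials $\nu(F)$, recursively.
\begin{itemize}
\item The empty forest is a $\rho$-forest, with $\nu=1$.
\item A single tree $T$ is a $\rho$-forest if the forest $F'$ obtained by deleting
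its root is one. Then $\nu(T)=\nu(F')$.
\item A forest $F=F_1T$ on $S$ with $c\ge2$ trees, the last of which is $T$, is a
$\rho$-forest if $F_1$ and $T$ are and $\rho(S)$ lies in $T$. Then
$\nu(F)=\nu(S)^{c-1}\nu(F_1)\nu(T)$.
\end{itemize}
Let $Z^\rho(S)$ be the sum of $\wt(F)/\nu(F)$ over the $\rho$-forests in
$\mathcal F(S)$.

\begin{prop}\label{prop:forest}
If $\mathcal F(S)\neq\emptyset$, then
$Z(S)=Z^\rho(S)\,[c(S)]!\,\prod_{x\in S}[\delta_x]!$.
\end{prop}

\begin{proof}
We use induction on $|S|$, starting from $S=\emptyset$. Let $S\ne\emptyset$ and
$c=c(S)$. If $c=1$, delete the root $x=\min S$. Then $Z(S)=Z(S')$,
$Z^\rho(S)=Z^\rho(S')$ and $c(S')=\delta_x$, so the claim follows from that for
$S'$.

Let $c\ge2$. The sums below run over the partitions $S=A\sqcup B$ such that
$\rho(S)\in B$, $c(B)=1$, and $\mathcal F(A)$ and $\mathcal F(B)$ are nonempty.
Thus $c(A)=c-1$. By \eqref{eq:concat} and induction,
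\[
\nu(S)^{c-1}Z^\rho(S)=\sum\chi(A,B)Z^\rho(A)Z^\rho(B)
=\frac{\sum\chi(A,B)Z(A)Z(B)}{[c-1]!\,\prod_{x\in S}[\delta_x]!}.
\]
By \eqref{eq:concat} again, the numerator is the total weight of the forests in
$\mathcal F(S)$ whose last tree contains $\rho(S)$. By Lemma~\ref{lem:max} with
$s=c-1$, it equals $\nu(S)^{c-1}Z(S)/[c]$ for both possible values of $\rho(S)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stirling} and Corollary~\ref{cor:e}}
A \emph{$y$-block} of a word is a maximal nonempty factor whose letters are all at
least $y$. We use Gessel's correspondence between Stirling permutations and trees;
see \cite{JKP}. Given $\sigma\in\mathcal Q_{\mathbf m}(\delta)$, let $T$ be the
tree with root $1$ in which the children of $x$ are the least letters of its
branches, in order. The word is recovered recursively from $T$ and the sets $J_x$.
So $\sigma\mapsto(T,J_1,\dots,J_n)$ is a bijection onto the tuples in which
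$T\in\mathcal F(E)$, where $E=\{1,\dots,n\}$, and $J_x$ is any $\delta_x$-subset
of $\{0,\dots,m_x\}$.

The trees of $T_{\ge y}$ correspond, in order, to the $y$-blocks of $\sigma$. The
factors $ba$ with $b>y>a$ to the left of $y$ mark the ends of the $y$-blocks that
precede the block containing $y$. The symmetric statement holds on the right.
Hence $\wt(\sigma)=\wt(T)$, and the left side of \eqref{eq:stirling} is
\[
Z(E)\prod_xe_{\delta_x}(z_{x,0},\dots,z_{x,m_x}).
\]
Moreover $\sigma$ is $\rho$-Andr\'e if and only if $T$ is a $\rho$-forest and each
$J_x$ consists of the last $\delta_x$ indices. In that case
$\wt_\rho(\sigma)=\wt(T)/\nu(T)$. So the sum on the right of \eqref{eq:stirling}
is $Z^\rho(E)$, and \eqref{eq:stirling} follows from
Proposition~\ref{prop:forest}.

Since $h_1=1$, $h_{n+1}=0$ and $h_{x+1}-\delta_x=h_x-1$, we have
\[
\prod_{x=1}^n\pq{h_{x+1}}{\delta_x}
=\prod_{x=1}^n\frac{[h_{x+1}]!}{[\delta_x]!\,[h_x-1]!}
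=\prod_{x=1}^n\frac{[h_x]}{[\delta_x]!}.
\]
This is $Z^\rho(E)$ by Lemma~\ref{lem:FV} and Proposition~\ref{prop:forest}, which
proves \eqref{eq:binomials}.

In Corollary~\ref{cor:e}, $d_\lambda$ is the sum of \eqref{eq:binomials} over the
sequences $\delta$ that occur and whose nonzero entries form $\lambda$. The
sequence $(\lambda_1,0^{\lambda_1-1},\lambda_2,0^{\lambda_2-1},\dots)$, followed
by one more $0$, occurs and contributes $1$. Thus $d_\lambda(0,0)>0$, which
excludes a nonconstant homogeneous factor.\qed

\subsection{Proof of Theorem~\ref{thm:rules}}
(i) After relabelling the letters and the rule, we may take $E=\{1,\dots,n\}$. In
Theorem~\ref{thm:stirling} let $m_x=1$, $z_{x,0}=t$ and $z_{x,1}=1$. Then
$\mathbf z^\sigma=t^{\des\sigma}$, and $\delta_x$ is $2$ for a valley, $0$ for a
peak and $1$ otherwise. So \eqref{eq:stirling} becomes \eqref{eq:VP}.

As $\delta$ varies, $(h_1-1,\dots,h_n-1)$ runs over the Motzkin paths with $n-1$
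steps. A $\rho$-Andr\'e permutation has one descent for each valley. Hence, by
\eqref{eq:binomials}, the right side of \eqref{eq:Drho} counts these paths with
weights $\pq{i+2}2t$, $[i+1]$ and $1$ for an up, level and down step starting at
height $i$. By Flajolet's theorem \cite{Fl}, the generating function of these
weighted paths is \eqref{eq:cf}.

(ii) By \eqref{eq:Bra} and \eqref{eq:SZ}, the coefficient of $t$ in
\eqref{eq:Drho} gives
\begin{equation}\label{eq:one}
\sum_{\sigma\in\mathcal G_{E,1}}\wt(\sigma)
=(p+q)\sum_{\sigma\in\mathcal G_{E,1}\cap\Andre_E^\rho}\wt_\rho(\sigma).
\end{equation}
Let $S=\{s_1<\dots<s_r\}$ with $r\ge2$ and $\rho(S)=s_i$, and let $E=S\cup\{x\}$
with $x<s_1$. An element of $\mathcal G_{E,1}$ is either $x\tau$ with
$\tau\in\mathcal G_{S,1}$, or $uxv$ with $u$ and $v$ nonempty and increasing. The
words $x\tau$ cancel from \eqref{eq:one}, by the same identity for $S$. The word
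$uxv$ is $\rho$-Andr\'e if and only if $s_i$ lies in $v$.

Fix the smaller of $\max u$ and $\max v$, say $s_j$ with $1\le j<r$. Each of
$s_1,\dots,s_j$ may be placed in $u$, with weight $p$, or in $v$, with weight $q$.
The larger letters have weight $1$ and lie on the side opposite to $s_j$. These
words have total weight $(p+q)^j$. Those with $s_i$ in $v$ have total weight
$q(p+q)^{j-1}$ if $i\le j$, and $p(p+q)^{j-1}$ if $i>j$. So \eqref{eq:one} reads
\[
\nu(S)\sum_{j=1}^{r-1}(p+q)^{j-1}
=p\sum_{j=1}^{i-1}(p+q)^{j-1}+q\sum_{j=i}^{r-1}(p+q)^{j-1}.
\]
If $i>1$, the terms of lowest degree give $\nu(S)=p$. If $i<r$, the terms of
highest degree give $\nu(S)=q$. Hence $i\in\{1,r\}$ and $\nu(S)$ is standard.\qed

\subsection{Proof of Theorem~\ref{thm:smirnov}}\label{sec:smirnov}
Call a $y$-block of a Smirnov word \emph{trivial} if it is the single letter $y$.
Any other $y$-block has a unique expression
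\begin{equation}\label{eq:block}
y^a\,v_1\,y\,v_2\cdots y\,v_c\,y^b\qquad(a,b\in\{0,1\},\ c\ge1),
\end{equation}
where the $v_i$ are $(y+1)$-blocks. We call the $c-1$ inner copies of $y$
\emph{valleys}, and the others \emph{end letters}. A copy of $y$ is preceded by a
larger letter exactly when it is a valley or a final end letter.

If the $i$th letter is $y$, then $\ell(i)$ and $r(i)$ are the numbers of
nontrivial $y$-blocks to the left and to the right of its own block. Indeed, the
factors defining them mark the ends, respectively the beginnings, of these blocks.
So, if there are $h$ nontrivial $y$-blocks, a copy of $y$ in the $s$th of them has
weight
\[
\xi_s=p^{h-s}q^{s-1}\qquad(1\le s\le h).
\]
The choices of $a$ end letters for these $h$ blocks, with $t$ marking descents,
are therefore counted by the coefficient $C_{h,a}$ of $z^a$ in
$\prod_{s=1}^h(1+\xi_sz)(1+t\xi_sz)$. We have
\[
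C_{h,a}=\sum_{i+2j=a}c_h(i,j)(1+t)^it^j,
\]
where $c_h(i,j)\in\N[p,q]$ is the coefficient of $X^iY^j$ in
$\prod_{s=1}^h(1+\xi_sX+\xi_s^2Y)$. We shall also use the standard fact that the
complete symmetric polynomial of degree $b$ in $p^{g-1},p^{g-2}q,\dots,q^{g-1}$
equals $\pq{g+b-1}b$.

A Smirnov word is built in a unique way by deciding, for $y=1,\dots,n-1$, which
$y$-blocks are trivial and which shape \eqref{eq:block} the others have. All
$n$-blocks are trivial. Suppose that there are $H_y$ $y$-blocks, that $\beta_y$ of
them are trivial, and that $\alpha_y$ valleys equal $y$. Writing $h_y$ for the
number of nontrivial $y$-blocks, we have
\begin{equation}\label{eq:walk}
H_1=1,\quad h_y=H_y-\beta_y\ge1,\quad H_{y+1}=h_y+\alpha_y\quad(y<n),\quad
H_n=m_n.
\end{equation}
The choice of the trivial blocks contributes $\pq{H_y}{h_y}$, and the distribution
of the valleys contributes $t^{\alpha_y}\pq{H_{y+1}-1}{h_y-1}$. With
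$\beta_n=m_n$ we have $\sum\beta_y=1+\sum\alpha_y$. Thus, if
$\alpha_y+\beta_y+i_y+2j_y=m_y$ for $y<n$ and $k=\sum(\alpha_y+j_y)$, then
$\sum i_y=N-1-2k$. This proves the $\gamma$-expansion, with
\begin{equation}\label{eq:gamma}
\gamma_{\mathbf m,k}=\sum\prod_{y<n}\pq{H_y}{h_y}\pq{H_{y+1}-1}{h_y-1}
c_{h_y}(i_y,j_y).
\end{equation}
The sum is over the nonnegative integers $(\alpha_y,\beta_y,i_y,j_y)_{y<n}$ that
satisfy \eqref{eq:walk}, $\alpha_y+\beta_y+i_y+2j_y=m_y$ and
$\sum i_y=R:=N-1-2k$.

\begin{lem}\label{lem:binom}
Let $0\le b\le a$. If $a$ is even and $b$ is odd, then $\pq ab/(p+q)$ lies in
$\N[p,q]$ and is positive at $(p,q)=(1,-1)$. Otherwise $\pq ab$ is positive at
$(1,-1)$.
\end{lem}

\begin{proof}
We have $[2i]=(p+q)[i]_{p^2,q^2}$, and $[2i+1]=1$ at $(1,-1)$. So $\pq ab$ is a
rational function positive at $(1,-1)$, multiplied by $p+q$ to the power
$\lfloor a/2\rfloor-\lfloor b/2\rfloor-\lfloor(a-b)/2\rfloor$. This exponent is
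$1$ if $a$ is even and $b$ is odd, and $0$ otherwise.

In the former case $g=a-b+1$ is even. Group $p^{g-1},\dots,q^{g-1}$ into
consecutive pairs $(M_sp,M_sq)$. Then $\pq ab=\sum\prod_sM_s^{b_s}[b_s+1]$, summed
over $b_1+\dots+b_{g/2}=b$. In each term some $b_s$ is odd, and then
$[b_s+1]\in(p+q)\N[p,q]$.
\end{proof}

\emph{Divisibility.} Fix a term of \eqref{eq:gamma} and consider the walk
\[
H_1,\ h_1,\ H_2,\ h_2,\ \dots,\ H_n,\ 0,
\]
whose steps have sizes $\beta_1,\alpha_1,\dots,\alpha_{n-1},\beta_n$. Let $v$ be
the number of its steps from an even to an odd value. By Lemma~\ref{lem:binom},
the product of the binomials in the term is $(p+q)^v$ times an element of
$\N[p,q]$ that is positive at $(1,-1)$.

The walk starts odd and ends even, so it has $2v+1$ steps of odd size. The number
of odd $m_y$ is $N-2\sum\lfloor m_y/2\rfloor=R+2\kappa+1$. If $m_y$ is odd, so is
one of $\alpha_y,\beta_y,i_y$. Therefore
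\[
R+2\kappa+1\le2v+1+\#\{y:i_y\text{ odd}\}\le2v+1+R.
\]
Hence $v\ge\kappa$, and $\gamma_{\mathbf m,k}/(p+q)^\kappa\in\N[p,q]$. Moreover
$v=\kappa$ forces $i_y\le1$ for all $y$.

\emph{Exactness.} There is a descent between any two consecutive copies of a
letter. If $\gamma_{\mathbf m,k}\ne0$, then some word has $k$ descents, so
$k\ge\max m_y-1$. Assume this inequality from now on.

Divide \eqref{eq:gamma} by $(p+q)^\kappa$ and set $(p,q)=(1,-1)$. The terms with
$v>\kappa$ vanish. Now $\xi_s=(-1)^{s-1}$, so
\[
c_h(0,j)=\binom hj,\qquad
c_h(1,j)=\begin{cases}\binom{h-1}j&\text{if $h$ is odd},\\
0&\text{if $h$ is even}.\end{cases}
\]
Thus the terms with $v=\kappa$ are nonnegative. It remains to find one in which
$i_y+j_y\le h_y$ for all $y<n$, and $h_y$ is odd whenever $i_y=1$.

Let $i_y=1$ for the $R$ smallest letters $y$ with $m_y$ odd, and $i_y=0$
otherwise. Since more than $R$ of the $m_y$ are odd, $i_n=0$. Put $m_y'=m_y-i_y$,
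so that $\sum m_y'=2k+1$, and define
\[
U_y=1+\sum_{x<y}m_x',\qquad H_y=\min(U_y,\,2k+2-U_y)\qquad(1\le y\le n).
\]
Both arguments of the minimum are positive, and they have the same parity. We have
$H_1=1$, and $H_n=m_n$ because $m_n\le k+1$. For $y<n$, the number
$|H_{y+1}-H_y|$ is at most $m_y'$ and has the parity of $m_y'$. Also
$H_y+H_{y+1}$ is one of
\[
2U_y+m_y',\qquad 2(2k+2-U_{y+1})+m_y',\qquad 2k+2\pm m_y'.
\]
Since $i_y\le1$ and $m_y\le k+1$, each of these is at least $m_y'+2i_y$.

Take $h_y=\min(H_y,H_{y+1})$, define $\alpha_y$ and $\beta_y$ by \eqref{eq:walk},
and put $j_y=(m_y'-\alpha_y-\beta_y)/2$, a nonnegative integer. The bound
$H_y+H_{y+1}\ge m_y'+2i_y$ is equivalent to $i_y+j_y\le h_y$. If $i_y=1$, then
$m_1',\dots,m_y'$ are even, so $h_y$ is odd. Finally, one of $\alpha_y,\beta_y$ is
zero, so the walk has one step of odd size for each odd $m_y'$. There are
$2\kappa+1$ of these, whence $v=\kappa$. This term is positive, so the quotient
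does not vanish at $(1,-1)$.\qed

\section{Two product formulae}

Let $w\in\mathcal W_{\mathbf m}$. For each $y$ and each nontrivial $y$-block
\eqref{eq:block}, list $\max v_1,\dots,\max v_c$ and remove one copy of the largest
value. Each remaining value $v$ gives a \emph{bar} $(y,v)$. The multiset $B(w)$ of
all bars is the \emph{barcode} of $w$. This is the elder rule of persistent
homology; see \cite{Cu}. In a permutation, each valley $x$ is paired with the peak
$\min(\max w_2,\max w_4)$.

Let $B$ be a finite multiset of pairs $(y,v)$ with $1\le y<v\le n$, and let $B^+$
be $B$ together with the bar $(0,n)$. All counts below are with multiplicity. For
$b=(y,v)\in B$, let $\mu_b$ be its multiplicity and put
\[
g_b=\#\{(x,u)\in B^+:x<y,\ u\ge v\}+\#\{(x,u)\in B^+:x\le y,\ u>v\}.
\]
Let $\cro(B)$ be the number of pairs of bars $(x,u),(y,v)$ with $x<y<u<v$. For
$1\le y\le n$ put
\[
h_y=\#\{(x,u)\in B^+:x<y<u\},\qquad
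a_y=m_y-\#\{\text{bars of $B^+$ with an endpoint $y$}\}.
\]
We keep the polynomials $C_{h,a}$ of Section~\ref{sec:smirnov}, with $C_{h,a}=0$
for $a<0$.

\begin{thm}\label{thm:barcode}
With $b$ running over the distinct bars of $B$, we have
\[
\sum_{w\in\mathcal W_{\mathbf m},\ B(w)=B}\wt^*(w)t^{\des w}
=t^{|B|}(pq)^{\cro(B)}\prod_b\pq{g_b+\mu_b-1}{\mu_b}\prod_{y=1}^nC_{h_y,a_y}.
\]
\end{thm}

\begin{proof}
Let $\pi^y$ be the sequence of the maxima of the $y$-blocks of $w$, and let
$\tau^y$ be $\pi^y$ with its letters $y$ erased. Then $\pi^1=(n)$ and $\pi^{n+1}$
is empty. The sequence $\pi^{y+1}$ arises from $\tau^y$ on replacing each letter
$\tau^y_s$ by a word $W_s$, whose letters exceed $y$ and whose maximum is
$\tau^y_s$. The new letters are the tops $v$ of the bars $(y,v)$. By induction on
$y$, if $B(w)=B$, then the letters of $\pi^y$ are the tops of the bars
$(x,u)\in B^+$ with $x<y\le u$. In particular $\tau^y$ has length $h_y$, and $a_y$
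copies of $y$ are end letters.

Conversely, choose for $y=1,2,\dots,n$ in turn such words $W_s$, with the new
letters prescribed by $B$, and choose $a_y$ end letters. By \eqref{eq:block} these
choices determine a unique $w\in\mathcal W_{\mathbf m}$. Downward induction on $y$
shows that its blocks have the chosen maxima, so $B(w)=B$. The end letters
contribute $\prod_yC_{h_y,a_y}$, and the descents at valleys contribute $t^{|B|}$.

For a sequence $\pi$ put
\[
\omega(\pi)=p^{\#\{i<j\,:\,\pi_i<\pi_j\}}q^{\#\{i<j\,:\,\pi_i>\pi_j\}}.
\]
The trivial $y$-blocks together have weight $\omega(\pi^y)/\omega(\tau^y)$. Since
$\omega(\pi^1)=\omega(\pi^{n+1})=1$, the product of these weights over $y$ equals
$\prod_y\omega(\pi^{y+1})/\omega(\tau^y)$. So the valleys and the trivial blocks
are accounted for if the choice of the words $W_s$ at level $y$ is given the weight
\begin{equation}\label{eq:level}
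\frac{\omega(W_1\cdots W_{h_y})}{\omega(\tau^y)}
\prod_{s=1}^{h_y}\xi_s^{|W_s|-1}.
\end{equation}

To sum \eqref{eq:level}, start from the one-letter words $W_s=\tau^y_s$ and insert
the new letters in decreasing order. Consider the stage at which the $\mu_b$
copies of $v$ are inserted, where $b=(y,v)$.
\begin{itemize}
\item If $\tau^y_s>v$, all letters of $W_s$ exceed $v$, and $W_s$ offers $|W_s|+1$
gaps.
\item If $\tau^y_s=v$, then $W_s=v$ and it offers one gap.
\item If $\tau^y_s<v$, then $W_s$ is one letter and offers no gap.
\end{itemize}
There are $g_b$ gaps in all. Number them $0,\dots,g_b-1$ from the left. An
insertion is a multiset of $\mu_b$ gaps.

Place a copy of $v$ in gap number $c$, belonging to $W_s$. Each word $W_{s'}$ with
$s'<s$ contributes a factor $q$ to $\xi_s$. It contributes $q^{|W_{s'}|}$, $1$ or
$p$ to $\omega$ in the three cases above. Its total contribution is thus $q$ for
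each of its gaps in the first two cases, and $pq$ in the third. For $s'>s$ the
roles of $p$ and $q$ are exchanged. The word $W_s$ itself contributes $q$ for each
of its gaps before $c$, and $p$ for each one after $c$. So this copy has weight
\begin{equation}\label{eq:gap}
(pq)^{\#\{s'\,:\,\tau^y_{s'}<v\}}\;p^{g_b-1-c}q^c.
\end{equation}
Equal letters do not interact in $\omega$. Summing the factors $p^{g_b-1-c}q^c$
over the multisets of gaps therefore gives $\pq{g_b+\mu_b-1}{\mu_b}$. The exponents
of $pq$ in \eqref{eq:gap}, taken over all bars, add up to $\cro(B)$. None of these
factors depends on the earlier choices, and the formula follows.
\end{proof}

For $\mathbf m=(1,\dots,1)$ the barcodes are the partial matchings $B$ of
$\{1,\dots,n-1\}$. Here $g_b=2f_b$, where $f_b$ is one more than the number of bars
of $B$ that strictly contain $b$.

\begin{thm}\label{thm:action}
There is an action of $\mathbb Z_2^{n-1}$ on $\Sym_n$ that preserves barcodes and
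has exactly one Andr\'e permutation $\sigma$ of the first kind in each orbit. If
$\sigma$ has $k$ descents, then
\begin{equation}\label{eq:orbit}
\sum_{\tau\in\operatorname{Orb}(\sigma)}\wt(\tau)t^{\des\tau}
=p^{\res\sigma-k}q^{\les\sigma}(p+q)^kt^k(1+t)^{n-1-2k}.
\end{equation}
For a partial matching $B$ with $k$ bars, the Andr\'e permutations of the first
kind with barcode $B$ satisfy
\begin{equation}\label{eq:andreB}
\sum_\sigma p^{\res\sigma-k}q^{\les\sigma}
=(pq)^{\cro(B)}\prod_{b\in B}[f_b]_{p^2,q^2}
\prod_{y<n\text{ unmatched}}[h_y].
\end{equation}
\end{thm}

\begin{proof}
The preceding proof encodes the permutations with barcode $B$ by independent
choices. For each bar $b$ we choose a gap $c_b\in\{0,\dots,2f_b-1\}$. For each
unmatched $y<n$ we choose a block $s_y\in\{1,\dots,h_y\}$ and one of its two ends.
By \eqref{eq:gap} the weight of the permutation is
\[
(pq)^{\cro(B)}\prod_bp^{2f_b-1-c_b}q^{c_b}\prod_yp^{h_y-s_y}q^{s_y-1}.
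\]
Its number of descents is $k$ plus the number of right ends chosen. The gaps $2i$
and $2i+1$ lie on the two sides of the same larger letter. So $c_b$ is even if and
only if $\max w_2<\max w_4$ at the valley of $b$. The permutation is therefore an
Andr\'e permutation of the first kind if and only if all $c_b$ are even and all
chosen ends are left ends. Summing over these codes gives \eqref{eq:andreB}.

For $y<n$ define an involution $\psi_y$ that changes at most one entry of the
code. If $y$ is the valley of $b$, it exchanges the values $2i$ and $2i+1$ of
$c_b$. If $y$ is unmatched, it changes the chosen end. If $y$ is a peak, it does
nothing. These involutions commute, and each orbit contains exactly one Andr\'e
code. Starting from that code, each move of the first type multiplies the weight
by $q/p$, and each move of the second type adds one descent. This gives
\eqref{eq:orbit}.
\end{proof}

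\begin{rem}
On double ascents and double descents, $\psi_y$ is the modified Foata--Strehl
involution of \cite{Bra}. For permutations without such letters and $p=q=t=1$,
Theorem~\ref{thm:barcode} is Curry's formula $2^k\prod_bf_b$ for the functions on
an interval with a given barcode \cite{Cu}. The idea of attaching each bar to a
longer one comes from that paper.
\end{rem}

\begin{rem}
We leave two questions open. Theorem~\ref{thm:rules}(ii) does not classify the
systems of representatives that are not defined by selecting a letter. Also, for a
general multiset, we have the positive formula \eqref{eq:gamma} but no natural
class of Andr\'e words for the quotient in Theorem~\ref{thm:smirnov}.
\end{rem}

\end{document}
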